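\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\lone}[1]{\|#1\|_{\ell_1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Oracle Inequalities from Two Variances]{Oracle Inequalities for High
Dimensional Vector Autoregressions from Two Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the oracle inequalities of Kock and Callot for
the LASSO in stationary gaussian vector autoregressions, with the original
penalty, constants and probability bound. One tail bound is used, and it is
proved in a few lines: a gaussian quadratic form has exponential tails on the
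scale of its own standard deviation. The dependence in the data then enters only
through two variances, both of which are read off from the same formula.
\end{abstract}

\maketitle

\section{Introduction}

The LASSO of \cite{tibshirani96} has become a standard estimator for time series
models with more parameters than observations. The leading example is the vector
autoregression (VAR)
\begin{align}
y_t=\sum_{l=1}^{p}\Phi_ly_{t-l}+\epsilon_t,\quad t=1,\dots,T,\label{VAR}
\end{align}
in which $y_t$ has $k$ components and $kp$ may far exceed $T$. The main result of
\citet[Theorem 2]{kockc15} bounds the prediction and estimation errors of the
LASSO in this model in finite samples.

As in any regression, such bounds follow once the sample covariances between
regressors and errors are small and the Gram matrix is close to its expectation.
The work lies in showing that both events are likely when the observations are
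dependent. Kock and Callot use a separate argument for each. The first combines
maximal inequalities for Orlicz norms, a truncated martingale and the
Azuma--Hoeffding inequality. The second combines another truncation, gaussian
concentration for Lipschitz functions, polarization and a norm bound for a
$T\times T$ covariance matrix. Eight lemmas are needed in all.

We replace both arguments by one. More precisely,
\begin{itemize}
\item[i)] every sample covariance that has to be controlled is a gaussian
quadratic form, so its tails are bounded in terms of its variance alone
(Lemma \ref{Tail});
\item[ii)] one identity gives the variance in both cases (Lemma \ref{Variances}),
and a union bound yields an oracle inequality for an arbitrary penalty
(Theorem \ref{Free});
\item[iii)] inserting the penalty of Kock and Callot gives their theorem in full
(Theorem \ref{KC}).
\end{itemize}
Beyond linear algebra and Markov's inequality, we need only the moment generating
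function of a $\chi^2_1$ variable and the fourth moments of a gaussian vector.

The shortest earlier route to results of this kind that we know is that of
\citet[Propositions 2.3 and 2.4]{basum15}; see also \cite{wonglt20}. It invokes
the Hanson--Wright inequality \citep{rudelsonv13}, bounds the operator norm of a
Toeplitz covariance matrix by a spectral density or by mixing coefficients, and
splits each cross product into three sums of squares. None of these steps occurs
below. Moreover, the penalty obtained in that way involves a measure of the
persistence of $y_t$, so those results do not contain the theorem of Kock and
Callot, whose penalty involves only marginal variances. We leave the product of
a regressor and an error intact, and the variance of its average involves no such
measure. Martingale methods, as in \cite{masinimm22}, allow for heavier tails at
the price of longer proofs.

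Our ingredients are classical. Lemma \ref{Tail} is a weak form of the
Hanson--Wright inequality and, up to constants, the quadratic case of
\citet[Theorem 6.7]{janson97}; its proof is the usual computation, as in
\cite{laurentm00}. The variance formula goes back to \cite{isserlis18} and
\cite{bartlett46}. The deterministic part of the argument is that of
\cite{bickelrt09}, with the perturbation step of \cite{vdGB09}, and is also the
one used by Kock and Callot. Related ideas appear in \cite{shun19}, who control
sample covariances by Frobenius and spectral norms of autocorrelation matrices,
in \cite{ciolekmp20}, who verify a restricted eigenvalue condition for
Ornstein--Uhlenbeck processes through the second Wiener chaos, and in
\cite{sunkm26}, who use a variance-only tail bound in a change point problem for
VARs. What we add is the observation that this weak bound, used twice, is all
that the theorem requires.

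Section \ref{Model} fixes the setting, Section \ref{Lasso} states and discusses
the results, and Section \ref{Conclusions} concludes. Complete proofs are given
in the Appendix.

\section{Model and notation}\label{Model}

We work in the setting of \cite{kockc15}.

\begin{assumption}\label{Ass}
The errors $\epsilon_t$, $t\in\mathbb{Z}$, are i.i.d.\ $N_k(0,\Sigma)$,
$\det(I_k-\sum_{l=1}^p\Phi_lz^l)\neq0$ for $|z|\leq1$, and $y_t$ is the
stationary solution of (\ref{VAR}).
\end{assumption}

Let $Z_t=(y_{t-1}',\dots,y_{t-p}')'$, let $\Gamma=E(Z_tZ_t')$ and let $F$ be the
companion matrix, so that $Z_{t+1}=FZ_t+(\epsilon_t',0,\dots,0)'$. Under
Assumption \ref{Ass}, $Z_t$ is a linear function of the errors dated before $t$.
Hence the $Z_t$ and $\epsilon_t$ are centered and jointly gaussian, and
\begin{align}
E(Z_t\epsilon_u')=0\ \text{ for }u\geq t,\qquad
E(Z_{t+j}Z_t')=F^j\Gamma\ \text{ for }j\geq0.\label{moments}
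\end{align}

Let $X$ be the $T\times kp$ matrix with rows $Z_t'$ and put $\Psi=X'X/T$.
Equation $i$ of the system reads $Y_i=X\beta_i^*+e_i$, where $Y_i$ and $e_i$
collect $y_{t,i}$ and $\epsilon_{t,i}$ over $t=1,\dots,T$.

\subsection{Further notation}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of
a matrix, and $h_R$ for the subvector of $h$ indexed by $R$. Let $J_i$ be the
support of $\beta_i^*$, $s_i=|J_i|$, $\bar s=\max_is_i$ and
$\beta_{\min,i}=\min_{j\in J_i}|\beta^*_{i,j}|$. We take
$s_i\geq1$.\footnote{If $s_i=0$, then (\ref{basic}) below shows that the LASSO
makes no error at all in equation $i$.} Finally, $\sigma_T^2$ is the largest
variance of any $y_{t,i}$ or $\epsilon_{t,i}$, and
\begin{align*}
D_T=\|\Gamma\|\sum_{j=0}^T\|F^j\|.
\end{align*}

\section{The Lasso}\label{Lasso}

For a penalty $\lambda\geq0$, let $\hat\beta_i$ be any minimizer of
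\begin{align}
L(\beta)=\frac1T\|Y_i-X\beta\|^2+2\lambda\lone{\beta}.\label{obj}
\end{align}

\subsection{Restricted eigenvalue condition}
The only further condition concerns the population matrix $\Gamma$. It holds, for
instance, when $\Gamma$ is nonsingular.

\begin{definition}
For $1\leq s\leq kp$, let $\kappa^2(s)$ be the minimum of $h'\Gamma h/\|h_R\|^2$
over all $R\subseteq\{1,\dots,kp\}$ with $|R|\leq s$ and all $h\neq0$ with
$\lone{h_{R^c}}\leq3\lone{h_R}$. The restricted eigenvalue condition of order $s$
is that $\kappa^2(s)>0$.
\end{definition}

Clearly $\kappa^2(s)$ is non-increasing in $s$. We abbreviate
$\kappa_i^2=\kappa^2(s_i)$.

\subsection{Oracle inequalities}
It is easiest to leave the penalty free at first.

\begin{theorem}\label{Free}
Let Assumption \ref{Ass} hold, and let $\lambda>0$, $0<q<1$ and $\kappa^2(s)>0$.
With probability at least
\begin{align}
1-3k^2p\exp\Big(-\frac{\lambda\sqrt T}{8\sigma_T^2}\Big)
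-3k^2p^2\exp\Big(-\frac{(1-q)\kappa^2(s)\sqrt T}{128\,sD_T}\Big),\label{prob}
\end{align}
all equations $i$ with $s_i\leq s$ simultaneously satisfy
\begin{align}
\frac1T\|X(\hat\beta_i-\beta_i^*)\|^2+\lambda\lone{\hat\beta_i-\beta_i^*}
\leq\frac{16}{q\kappa_i^2}s_i\lambda^2.\label{oracle}
\end{align}
\end{theorem}

The theorem of Kock and Callot is phrased in terms of
\begin{align*}
\lambda_T&=\sqrt{8\ln(1+T)^5\ln(1+k)^4\ln(1+p)^2\ln(k^2p)\sigma_T^4/T},\\
\pi_q(s)&=4k^2p^2\exp\Big(\frac{-\zeta T}{s^2\ln(T)(\ln(k^2p^2)+1)}\Big)
+2(k^2p^2)^{1-\ln(T)},
\end{align*}
where $T\geq2$ and $\zeta=(1-q)^2\kappa^4(s)/(4\cdot16^3D_T^2)$. It also involves
an unspecified positive constant $A$, for which we obtain a value.

\begin{theorem}[Kock and Callot, 2015, Theorem 2]\label{KC}
Let Assumption \ref{Ass} hold, and let $\lambda=\lambda_T$, $0<q<1$,
$\kappa^2(s)>0$ and $A=10$. With probability at least
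\begin{align}
1-2(k^2p)^{1-\ln(1+T)}-2(1+T)^{-1/A}-\pi_q(s),\label{probKC}
\end{align}
all equations $i$ with $s_i\leq s$ simultaneously satisfy
\begin{align}
\frac1T\|X\hat\beta_i-X\beta_i^*\|^2\leq\frac{16}{q\kappa_i^2}s_i\lambda_T^2,
\qquad
\lone{\hat\beta_i-\beta_i^*}\leq\frac{16}{q\kappa_i^2}s_i\lambda_T.\label{oracleKC}
\end{align}
On the same event, each such equation with
$\beta_{\min,i}>16s_i\lambda_T/(q\kappa_i^2)$ retains all its relevant variables.
\end{theorem}

Taking $s=s_i$ gives their assertions about equation $i$. Taking $s=\bar s$ gives
their final assertion, that all of these hold on a common event.

It may be surprising that an exponential tail suffices, since $\pi_q(s)$ seems to
contain a gaussian one. But, apart from its prefactors, $\pi_q(s)$ has the form
$e^{-x^2/M}+e^{-M}$, and such a sum is never smaller than $e^{-x}$.

\medskip
\textbf{Remark 1:} The proof shows that $D_T$ in (\ref{prob}) may be replaced by
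the smaller quantity $\big(\sum_{j=0}^{T-1}\max_{a,b}(F^j\Gamma)_{ab}^2\big)^{1/2}$.
Only the individual autocovariances matter, and $\|\Gamma\|$ may grow with $k$.

\medskip
\textbf{Remark 2:} Theorem \ref{Free} permits the penalty
$\lambda=8\sigma_T^2\ln(k^2pT)/\sqrt T$, for which the first subtracted term in
(\ref{prob}) is $3/T$. Suppose that $\sigma_T$, $D_T$ and $1/\kappa_i$ stay
bounded and that $s_i\ln(kpT)/\sqrt T\to0$. With $s=s_i$ the second term then
tends to zero, as does $s_i\lambda$, so $\lone{\hat\beta_i-\beta_i^*}\to0$ in
probability. For $k,p\in O(e^{T^a})$ and $s_i\in O(T^b)$ it is enough that
$2a+2b<1$, compared with $7a+2b<1$ in \citet[Theorem 3]{kockc15}. We do not claim
that this rate is optimal: under bounds on the spectral density, \cite{basum15}
obtain the square root of the logarithm in the penalty.

\section{Conclusions}\label{Conclusions}

The oracle inequalities of Kock and Callot follow, with nothing lost, from the
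variances of two sample covariances and one elementary tail bound. Gaussianity is
used only in that tail bound and in the formula for the variances. It would be
interesting to know for which other error distributions the argument can be kept
equally short.

\section{Appendix}

The first lemma turns a variance into a tail bound, and the second supplies the
variances.

\begin{lemma}\label{Tail}
Let $U_1,V_1,\dots,U_T,V_T$ be centered and jointly gaussian, and put
$S=\frac1T\sum_{t=1}^TU_tV_t$. If $v>0$ and $\Var(S)\leq v^2$, then for all $x>0$
\begin{align*}
P(|S-ES|\geq x)\leq3e^{-x/(4v)}.
\end{align*}
\end{lemma}

\begin{proof}
$S$ is distributed as a quadratic form in a standard gaussian vector.
Diagonalizing the form, we may write $S-ES=\sum_j\mu_j(g_j^2-1)$ with independent
$N(0,1)$ variables $g_j$. Then $2\sum_j\mu_j^2=\Var(S)\leq v^2$, so
$|\mu_j|\leq v$. For $|\theta|\leq1/4$,
\begin{align*}
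\ln Ee^{\theta(g_j^2-1)}=-\theta-\tfrac12\ln(1-2\theta)
=\sum_{n\geq2}\frac{(2\theta)^n}{2n}\leq\frac{\theta^2}{1-2|\theta|}\leq2\theta^2.
\end{align*}
Taking $\theta=\pm\mu_j/(4v)$ and summing over $j$ gives
$Ee^{\pm(S-ES)/(4v)}\leq e^{1/16}$. Apply Markov's inequality to each sign and
note that $2e^{1/16}<3$.
\end{proof}

\begin{lemma}\label{Variances}
Under Assumption \ref{Ass}, for all $1\leq a,b\leq kp$ and $1\leq i\leq k$,
\begin{align*}
\Var\Big(\frac1T\sum_{t=1}^TZ_{t,a}\epsilon_{t,i}\Big)\leq\frac{\sigma_T^4}{T},
\qquad
\Var\Big(\frac1T\sum_{t=1}^TZ_{t,a}Z_{t,b}\Big)\leq\frac{4D_T^2}{T}.
\end{align*}
\end{lemma}

\begin{proof}
For centered jointly gaussian variables, the fourth moment formula of
\cite{isserlis18} states that
\begin{align*}
\Cov(U_tV_t,U_uV_u)=E(U_tU_u)E(V_tV_u)+E(U_tV_u)E(U_uV_t).
\end{align*}
First let $U_t=Z_{t,a}$ and $V_t=\epsilon_{t,i}$. The second product vanishes by
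(\ref{moments}), because either $u\geq t$ or $t\geq u$. The first vanishes unless
$t=u$. So the variance equals $\Gamma_{aa}\Sigma_{ii}/T\leq\sigma_T^4/T$.

Next let $U_t=Z_{t,a}$ and $V_t=Z_{t,b}$. By (\ref{moments}), each of the four
expectations is an entry of $F^{|t-u|}\Gamma$. So the variance is at most
\begin{align*}
\frac{2}{T^2}\sum_{t,u=1}^T\|F^{|t-u|}\Gamma\|^2
\leq\frac4T\sum_{j=0}^{T-1}\|F^j\Gamma\|^2\leq\frac{4D_T^2}{T}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Free}]
Put $\delta=(1-q)\kappa^2(s)/(16s)$. The $k^2p$ entries of the vectors $X'e_i/T$
have mean zero, and the $k^2p^2$ entries of $\Psi$ have means $\Gamma_{ab}$. By
Lemma \ref{Variances}, we may apply Lemma \ref{Tail} to the former with
$(x,v)=(\lambda/2,\sigma_T^2/\sqrt T)$ and to the latter with
$(x,v)=(\delta,2D_T/\sqrt T)$. By a union bound, the event
\begin{align*}
\max_i\|X'e_i/T\|_{\ell_\infty}\leq\lambda/2,\qquad
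\max_{a,b}|\Psi_{ab}-\Gamma_{ab}|\leq\delta
\end{align*}
has probability at least (\ref{prob}). We argue on this event.

Fix $i$ with $s_i\leq s$, and write $J=J_i$ and $h=\hat\beta_i-\beta_i^*$. From
$L(\hat\beta_i)\leq L(\beta_i^*)$ and the triangle inequality,
\begin{align*}
h'\Psi h\leq\frac2Te_i'Xh+2\lambda\big(\lone{\beta_i^*}-\lone{\hat\beta_i}\big)
\leq\lambda\lone{h}+2\lambda\big(\lone{h_J}-\lone{h_{J^c}}\big).
\end{align*}
Adding $\lambda\lone{h}$ to both sides gives
\begin{align}
h'\Psi h+\lambda\lone{h}\leq4\lambda\lone{h_J}.\label{basic}
\end{align}
In particular $\lone{h}\leq4\lone{h_J}$, that is,
$\lone{h_{J^c}}\leq3\lone{h_J}$. Hence
$h'\Gamma h\geq\kappa_i^2\|h_J\|^2\geq\kappa_i^2\lone{h_J}^2/s_i$. Since
$16\delta\leq(1-q)\kappa_i^2/s_i$,
\begin{align*}
h'\Psi h\geq h'\Gamma h-\delta\lone{h}^2
\geq\Big(\frac{\kappa_i^2}{s_i}-16\delta\Big)\lone{h_J}^2
\geq\frac{q\kappa_i^2}{s_i}\lone{h_J}^2.
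\end{align*}
Together with (\ref{basic}) this yields
$\lone{h_J}\leq4s_i\lambda/(q\kappa_i^2)$. Inserting this bound in the right hand
side of (\ref{basic}) proves (\ref{oracle}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{KC}]
Put $m=k^2p$ and $\ell=\ln(1+T)$. If $m=1$ or $\ell\leq10\ln2$, then
(\ref{probKC}) is negative and there is nothing to prove. So let $m\geq2$ and
$\ell>10\ln2$, and apply Theorem \ref{Free} with $\lambda=\lambda_T>0$. Both
bounds in (\ref{oracleKC}) follow from (\ref{oracle}). If $\hat\beta_{i,j}=0$ for
some $j\in J_i$, then $\beta_{\min,i}\leq\lone{\hat\beta_i-\beta_i^*}$, which
gives the claim on relevant variables. It remains to compare (\ref{prob}) with
(\ref{probKC}).

The first subtracted term in (\ref{prob}) is $3me^{-z}$ with
$z=\lambda_T\sqrt T/(8\sigma_T^2)$. Both $\ln(1+k)$ and $\ln(1+p)$ exceed $2/3$,
and the larger of them is at least $\frac13\ln m$. Also $\ell>10\cdot\frac23$.
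Therefore
\begin{align*}
\Big(\frac{z}{\ell\ln m}\Big)^2=\frac{\ell^3\ln(1+k)^4\ln(1+p)^2}{8\ln m}
\geq\frac{10^3(2/3)^8}{24}>1.
\end{align*}
As $m^{1-\ell}\leq2^{1-\ell}=2(1+T)^{-\ln2}$, we obtain
\begin{align*}
3me^{-z}\leq3m^{1-\ell}\leq2m^{1-\ell}+2(1+T)^{-1/10}.
\end{align*}

Since $4\cdot16^3=128^2$, the second subtracted term is $3k^2p^2e^{-x}$ with
$x=\sqrt{\zeta T}/s$. Let $M=\ln(T)(\ln(k^2p^2)+1)$. Either $x\geq x^2/M$ or
$x\geq M$, and so
\begin{align*}
3k^2p^2e^{-x}\leq3k^2p^2\big(e^{-x^2/M}+e^{-M}\big)
=3k^2p^2e^{-x^2/M}+\frac3T(k^2p^2)^{1-\ln(T)}\leq\pi_q(s).
\end{align*}
Thus (\ref{prob}) is at least (\ref{probKC}).
\end{proof}

\begin{thebibliography}{}

\bibitem[Bartlett(1946)]{bartlett46}
Bartlett, M.~S. (1946).
On the theoretical specification and sampling properties of autocorrelated
time-series.
{\em Supplement to the Journal of the Royal Statistical Society\/} {\em 8}, 27--41.

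\bibitem[Basu and Michailidis(2015)]{basum15}
Basu, S. and G.~Michailidis (2015).
Regularized estimation in sparse high-dimensional time series models.
{\em The Annals of Statistics\/} {\em 43}, 1535--1567.

\bibitem[Bickel et~al.(2009)]{bickelrt09}
Bickel, P.~J., Y.~Ritov, and A.~B. Tsybakov (2009).
Simultaneous analysis of Lasso and Dantzig selector.
{\em The Annals of Statistics\/} {\em 37}, 1705--1732.

\bibitem[Ciolek et~al.(2020)]{ciolekmp20}
Ciolek, G., D.~Marushkevych, and M.~Podolskij (2020).
On Dantzig and Lasso estimators of the drift in a high dimensional
Ornstein--Uhlenbeck model.
arXiv:2008.00847.

\bibitem[Isserlis(1918)]{isserlis18}
Isserlis, L. (1918).
On a formula for the product-moment coefficient of any order of a normal
frequency distribution in any number of variables.
{\em Biometrika\/} {\em 12}, 134--139.

\bibitem[Janson(1997)]{janson97}
Janson, S. (1997).
{\em Gaussian Hilbert Spaces}.
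Cambridge University Press.

\bibitem[Kock and Callot(2015)]{kockc15}
Kock, A.~B. and L.~Callot (2015).
Oracle inequalities for high dimensional vector autoregressions.
{\em Journal of Econometrics\/} {\em 186}, 325--344.
Results are cited as they appear in arXiv:1311.0811.

\bibitem[Laurent and Massart(2000)]{laurentm00}
Laurent, B. and P.~Massart (2000).
Adaptive estimation of a quadratic functional by model selection.
{\em The Annals of Statistics\/} {\em 28}, 1302--1338.

\bibitem[Masini et~al.(2022)]{masinimm22}
Masini, R.~P., M.~C. Medeiros, and E.~F. Mendes (2022).
Regularized estimation of high-dimensional vector autoregressions with weakly
dependent innovations.
{\em Journal of Time Series Analysis\/} {\em 43}, 532--557.

\bibitem[Rudelson and Vershynin(2013)]{rudelsonv13}
Rudelson, M. and R.~Vershynin (2013).
Hanson--Wright inequality and sub-gaussian concentration.
{\em Electronic Communications in Probability\/} {\em 18}(82), 1--9.

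\bibitem[Shu and Nan(2019)]{shun19}
Shu, H. and B.~Nan (2019).
Estimation of large covariance and precision matrices from temporally dependent
observations.
{\em The Annals of Statistics\/} {\em 47}, 1321--1350.

\bibitem[Sun et~al.(2026)]{sunkm26}
Sun, H., S.~Karmakar, and G.~Michailidis (2026).
Localizing mean shifts in high-dimensional vector autoregressive models.
arXiv:2611.16556.

\bibitem[Tibshirani(1996)]{tibshirani96}
Tibshirani, R. (1996).
Regression shrinkage and selection via the lasso.
{\em Journal of the Royal Statistical Society, Series B\/} {\em 58}, 267--288.

\bibitem[van~de Geer and B{\"u}hlmann(2009)]{vdGB09}
van~de Geer, S. and P.~B{\"u}hlmann (2009).
On the conditions used to prove oracle results for the Lasso.
{\em Electronic Journal of Statistics\/} {\em 3}, 1360--1392.

\bibitem[Wong et~al.(2020)]{wonglt20}
Wong, K.~C., Z.~Li, and A.~Tewari (2020).
Lasso guarantees for $\beta$-mixing heavy-tailed time series.
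{\em The Annals of Statistics\/} {\em 48}, 1124--1142.

\end{thebibliography}

\end{document}
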